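\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\a{\alpha}
\def\b{\beta}
\def\LL{\mathcal{L}}

\begin{document}

\title[Multi-layer radial solutions: a short proof]{Multi-layer radial solutions of a supercritical Neumann problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by elementary ODE arguments, of the theorem of Bonheure, Grossi, Noris and Terracini on the existence and the behaviour as $p\to+\infty$ of $k$-layer radial solutions of
\[
-\Delta u+u=u^p,\quad u>0\quad\text{in }B_1,\qquad \partial_\nu u=0\quad\text{on }\partial B_1 .
\]
The proof also shows that the limit configuration is unique, as those authors conjectured.
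\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and main results}
Let $B_1$ be the unit ball of $\R^N$, $N\ge2$, and let $p>1$. We consider the Neumann problem
\begin{equation}\label{main}
\begin{cases}
-\Delta u+u=u^p & \text{in } B_1,\\
u>0 & \text{in } B_1,\\
\partial_\nu u=0 & \text{on } \partial B_1 .
\end{cases}
\end{equation}
Its radial solutions are the positive solutions of
\begin{equation}\label{ode}
\LL u=u^p,\qquad\text{where}\quad \LL u:=-u''-\frac{N-1}{r}u'+u,
\end{equation}
with $u'(0)=u'(1)=0$.

Supercritical growth is no obstruction to the existence of nonconstant solutions. Serra and Tilli \cite{ST} found increasing radial solutions in the presence of an increasing weight, and Bonheure, Noris and Weth \cite{BNW} removed the weight. The limit $p\to+\infty$ was studied by Grossi and Noris \cite{GN} and, in the annulus, by Bonheure and Serra \cite{BS}. It is described by the Green function $G(r,s)$ of $\LL$ with Neumann conditions at $r=0$ and $r=1$.

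For $N\ge3$, Bonheure, Grossi, Noris and Terracini \cite{BGNT} constructed solutions with any prescribed number $k$ of maximum points, and identified their limit. They glue monotone solutions found by variational methods. This requires the uniqueness and nondegeneracy of the pieces, proved by blow-up analysis, then $C^1$ estimates with respect to the gluing points, and finally a degree argument. The same scheme was applied to the Keller--Segel equation in \cite{BCaN}.

Oscillating solutions have since been obtained more simply: by bifurcation, in the work of Bonheure, Grumiau and Troestler \cite{BGT}, and by shooting, in that of Boscaggin, Colasuonno and Noris \cite{BCoN}. These existence theorems do not locate the layers or identify the limit profile. Our purpose is to give an elementary proof of the whole main theorem of \cite{BGNT}, asymptotics included.

We call a radial solution $u$ of \eqref{main} a \emph{$k$-layer solution} if there are points $0=\b_0<\a_1<\b_1<\ldots<\a_k<\b_k=1$ such that
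\[
u'>0\ \text{ in }(\b_{j-1},\a_j),\qquad u'<0\ \text{ in }(\a_j,\b_j),\qquad u(\b_i)<1<u(\a_j)
\]
for $1\le j\le k$ and $0\le i\le k$. Such a solution has exactly $k$ local maximum points, namely $\a_1,\ldots,\a_k$.

\begin{theorem}\label{T}
For every integer $k\ge1$ there is $p(k)$ such that \eqref{main} has a $k$-layer solution whenever $p>p(k)$. Let $u_p$ be any such solution, and let $\a_{1,p}<\ldots<\a_{k,p}$ be its maximum points. Then, as $p\to+\infty$,
\begin{itemize}
\item[(i)] $(\a_{1,p},\ldots,\a_{k,p})$ converges to a point $(\a_1,\ldots,\a_k)$ of the open set $T=\{s\in\R^k:\,0<s_1<\ldots<s_k<1\}$, which is the unique critical point in $T$ of
\begin{equation}\label{phi}
\varphi(s)=\inf\big\{\|u\|_{H^1(B_1)}^2:\ u\in H^1_{rad}(B_1),\ u(s_1)=\ldots=u(s_k)=1\big\};
\end{equation}
\item[(ii)] $u_p$ converges uniformly in $[0,1]$ to $\sum_{j=1}^kA_jG(\cdot,\a_j)$, where the coefficients $A_j$ are positive and satisfy
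\begin{equation}\label{system}
\sum_{j=1}^kA_jG(\a_i,\a_j)=1,\qquad i=1,\ldots,k.
\end{equation}
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{BGNT}. In addition, the asymptotics hold for every choice of $k$-layer solutions, and the critical point is unique. Uniqueness was proved in \cite{BGNT} for $k=1$; for general $k$ it settles the conjecture stated at the end of Section 2 of that paper (see Remark \ref{rem:conj}).

\subsection{Organization of the paper and main ideas}
Think of $r$ as time. For large $p$, equation \eqref{ode} describes a particle subject to friction, and the term $u^p$ acts as a wall at $u=1$. The energy of the particle varies at a rate which does not depend on $p$. Hence no energy is lost during a collision in the limit, and the bounce is elastic. There is no need to know the shape of the solution inside a layer.

In Section \ref{sec:limit} we show that the critical points of $\varphi$ correspond to the trajectories with elastic bounces, and that there is at most one of them. The reflection law, its link with $\varphi$ and the identity behind Lemma \ref{lem:riccati} come from \cite[Section 2]{BGNT}; we give direct proofs. The new step is Proposition \ref{prop:unique}, where two trajectories are compared by taking $u'/u$ as the independent variable.

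In Section \ref{sec:existence} we construct $k$-layer solutions. The shooting argument is that of \cite{BCoN}, shortened by the assumption that $p$ is large. The a priori bounds are those of \cite{BGNT,BGT}.

In Section \ref{sec:behaviour} we pass to the limit. A single energy inequality, \eqref{energy} below, keeps the layers apart and yields the reflection law. Deriving elastic reflection from the energy of a penalized equation is a classical idea in the theory of bounce trajectories, see \cite{BP,BG}.

No result from these papers is assumed. We only use the standard theory of the Cauchy problem, the Ascoli--Arzel\`a theorem and Sturm's comparison theorem.

\subsection{Notation}
\begin{itemize}
\item[-] The integer $k\ge1$ is fixed. For $s\in T$ we set $s_0=0$ and $s_{k+1}=1$.
\item[-] Radial functions are regarded as functions of $r=|x|$, and $f(r^\pm)$ are the one-sided limits of $f$ at $r$.
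\item[-] For $0<\sigma<1$, the Green function $G(\cdot,\sigma)$ solves $\LL G(\cdot,\sigma)=\delta_\sigma$ with Neumann conditions. That is, it is continuous, it solves $\LL y=0$ away from $\sigma$, its derivative vanishes at $0$ and $1$, and $\partial_rG(\sigma^-,\sigma)-\partial_rG(\sigma^+,\sigma)=1$.
\end{itemize}

\tableofcontents

\section{The limit problem}\label{sec:limit}

\subsection{The reflection law}
Let $\xi$ and $\zeta$ be the solutions of $\LL y=0$ with $\xi(0)=1$, $\xi'(0)=0$ and $\zeta(1)=1$, $\zeta'(1)=0$. The equation reads
\begin{equation}\label{linear}
(r^{N-1}y')'=r^{N-1}y,
\end{equation}
so both functions are positive, $\xi'>0$ in $(0,1]$ and $\zeta'<0$ in $(0,1)$.

Given $s\in T$, there is exactly one continuous function $U=U_s$ on $[0,1]$ which is of class $C^2$ on each interval $[s_j,s_{j+1}]$ and satisfies
\begin{equation}\label{Us}
\LL U=0\ \text{ in each }(s_j,s_{j+1}),\quad U(s_1)=\ldots=U(s_k)=1,\quad U'(0)=U'(1)=0 .
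\end{equation}
Indeed, necessarily $U=\xi/\xi(s_1)$ in $[0,s_1]$, $U=\zeta/\zeta(s_k)$ in $[s_k,1]$, and
\[
U=\frac{(\zeta(a)-\zeta(b))\,\xi+(\xi(b)-\xi(a))\,\zeta}{\xi(b)\zeta(a)-\xi(a)\zeta(b)}
\quad\text{in }[a,b]=[s_j,s_{j+1}],\quad 1\le j\le k-1 .
\]
These formulas show that $U>0$ and that each piece is smooth in $(r,s)$. In each $[s_j,s_{j+1}]$ the function $r^{N-1}U'$ is strictly increasing by \eqref{linear}, and it has a zero by Rolle's theorem or by the boundary conditions. Hence $U<1$ away from $s_1,\ldots,s_k$, and
\begin{equation}\label{signs}
U'(s_j^-)>0>U'(s_j^+),\qquad j=1,\ldots,k.
\end{equation}
Moreover,
\begin{equation}\label{green}
U_s=\sum_{j=1}^kA_jG(\cdot,s_j),\qquad A_j=U'(s_j^-)-U'(s_j^+)>0 .
\end{equation}
To see this, note that the difference of the two sides is a $C^1$ solution of $\LL y=0$ with $y'(0)=y'(1)=0$. It is thus a multiple of $\xi$, and it vanishes because $\xi'(1)>0$.

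\begin{lemma}\label{lem:reflection}
The function $\varphi$ is smooth in $T$ and, with $U=U_s$,
\[
\frac{\partial\varphi}{\partial s_j}(s)=|\partial B_1|\,s_j^{N-1}\big(U'(s_j^+)^2-U'(s_j^-)^2\big).
\]
In particular, by \eqref{signs}, $s$ is a critical point of $\varphi$ if and only if the reflection law
\begin{equation}\label{reflection}
U'(s_j^+)=-U'(s_j^-),\qquad j=1,\ldots,k,
\end{equation}
holds.
\end{lemma}

\begin{proof}
If $v$ is radial and of class $H^1$ in each region $s_i<|x|<s_{i+1}$, Green's formula and \eqref{Us} give
\begin{equation}\label{parts}
\sum_{i=0}^k\int_{s_i}^{s_{i+1}}(U'v'+Uv)\,r^{N-1}dr=\sum_{i=1}^ks_i^{N-1}\big((U'v)(s_i^-)-(U'v)(s_i^+)\big).
\end{equation}
Thus $u-U$ is orthogonal to $U$ in $H^1(B_1)$ for every competitor $u$ in \eqref{phi}. So $U$ is the minimizer, and
\[
\frac{\varphi(s)}{|\partial B_1|}=\sum_{i=0}^k\int_{s_i}^{s_{i+1}}(U'^2+U^2)\,r^{N-1}dr
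\]
is smooth. We differentiate with respect to $s_j$, and set $D=s_j^{N-1}\big(U'(s_j^+)^2-U'(s_j^-)^2\big)$. The endpoints of the integrals contribute $-D$. The integrands contribute twice the quantity \eqref{parts}, with $v=\partial U_s/\partial s_j$ computed on each piece. Differentiating the conditions $U_s(s_i)=1$, we find $v(s_j^\pm)=-U'(s_j^\pm)$, and $v(s_i^\pm)=0$ for $i\ne j$, $1\le i\le k$. Hence \eqref{parts} equals $D$, and the total is $-D+2D=D$.
\end{proof}

\subsection{Uniqueness of the limit configuration}

\begin{lemma}\label{lem:riccati}
Let $y$ be a positive solution of $\LL y=0$ in an interval $J\subset[0,1]$, with $y'(\b)=0$ for some $\b\in J$. Then $w=y'/y$ satisfies
\begin{equation}\label{riccati}
w'=1-w^2-\frac{N-1}{r}\,w>0\qquad\text{in }J\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
The equality is a rewriting of $\LL y=0$. Differentiating it, we obtain
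\[
(r^{N-1}y^2w')'=(N-1)\,r^{N-3}yy',
\]
and the right hand side has the sign of $r-\b$ by \eqref{linear}. So $r^{N-1}y^2w'$ has a strict minimum at $\b$, where it equals $\b^{N-1}y(\b)^2$.
\end{proof}

\begin{proposition}\label{prop:unique}
The function $\varphi$ has at most one critical point in $T$.
\end{proposition}

\begin{proof}
Suppose that $s\neq\tilde s$ are critical points. Let $U=U_s$ and $m_j=U'(s_j^-)=-U'(s_j^+)>0$, and mark with a tilde the objects associated with $\tilde s$. We have
\begin{equation}\label{ends}
m_1=\frac{\xi'(s_1)}{\xi(s_1)},\qquad m_k=-\frac{\zeta'(s_k)}{\zeta(s_k)} .
\end{equation}
The pair $(s_j,m_j)$ gives the Cauchy data of $U$ to the right of $s_j$, and $s_{j+1}$ is the next point where $U=1$ (for $j<k$). Hence $s_1$ determines $s$, and we may assume that $s_1<\tilde s_1$. We claim that
\begin{equation}\label{order}
s_j<\tilde s_j\quad\text{and}\quad m_j<\tilde m_j\qquad\text{for }j=1,\ldots,k.
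\end{equation}
By Lemma \ref{lem:riccati}, both $\xi'/\xi$ and $\zeta'/\zeta$ are strictly increasing. In view of \eqref{ends}, the claim is therefore true for $j=1$ and impossible for $j=k$. To reach a contradiction, it remains to pass from $j<k$ to $j+1$.

By Lemma \ref{lem:riccati}, the restriction of $U'/U$ to $[s_j,s_{j+1}]$ has a smooth increasing inverse
\[
R:[-m_j,m_{j+1}]\to[s_j,s_{j+1}],
\]
which satisfies
\begin{equation}\label{R}
\frac1{R'(z)}=1-z^2-\frac{(N-1)z}{R(z)},\qquad
\int_{-m_j}^{m_{j+1}}zR'(z)\,dz=\int_{s_j}^{s_{j+1}}\frac{U'}{U}\,dr=0 .
\end{equation}
Since $\tilde R(-m_j)>\tilde R(-\tilde m_j)=\tilde s_j>s_j=R(-m_j)$, and $R$, $\tilde R$ solve the same first order equation, we have $\tilde R>R$ on their common domain. There, subtracting the two equations, we get
\[
zR'-z\tilde R'=(N-1)\,z^2\Big(\frac1R-\frac1{\tilde R}\Big)R'\tilde R'\ge0 .
\]
If $\tilde m_{j+1}\le m_{j+1}$, it would follow that
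\[
0=\int_{-\tilde m_j}^{\tilde m_{j+1}}z\tilde R'\,dz
<\int_{-m_j}^{\tilde m_{j+1}}z\tilde R'\,dz
\le\int_{-m_j}^{\tilde m_{j+1}}zR'\,dz
\le\int_{-m_j}^{m_{j+1}}zR'\,dz=0 .
\]
Thus $\tilde m_{j+1}>m_{j+1}$, and then $\tilde s_{j+1}=\tilde R(\tilde m_{j+1})>\tilde R(m_{j+1})>R(m_{j+1})=s_{j+1}$.
\end{proof}

\begin{remark}\label{rem:conj}
In \cite{BGNT} the limit profile is assembled from a partition $0=\b_0<\ldots<\b_k=1$. On $[\b_{j-1},\b_j]$ one takes the Neumann Green function of that interval, normalized to be $1$ at its pole $s_j$, the pole being chosen so that \eqref{reflection} holds. The conjecture is that only one partition makes the resulting function continuous. If it is continuous, this function is $C^1$ across the $\b_j$, so it equals $U_s$, and $s$ is a critical point of $\varphi$. Since $\b_j$ is the only zero of $U_s'$ in $(s_j,s_{j+1})$ for $1\le j\le k-1$, the conjecture follows from Proposition \ref{prop:unique}.
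\end{remark}

\section{Existence of the $k$-layer solution}\label{sec:existence}

\subsection{Two estimates}
For $d\in(0,1)$, let $u=u(\cdot;d)$ solve \eqref{ode} with $u(0)=d$, $u'(0)=0$. As usual, the contraction principle applied to
\[
u(r)=d+\int_0^r\!\!\int_0^t\Big(\frac\tau t\Big)^{N-1}(u-u^p)(\tau)\,d\tau\,dt
\]
shows that $u$ exists locally, is unique, and depends continuously on $d$ in the $C^1$ norm. We define the energy
\[
E=u'^2+W_p(u),\qquad W_p(x)=2\int_1^x(t^p-t)\,dt=1-x^2-\frac{2}{p+1}(1-x^{p+1}).
\]
Note that $W_p\ge0$ in $[0,\infty)$. In $[0,1]$, the function $W_p$ is strictly decreasing and converges uniformly to $1-x^2$ as $p\to+\infty$.

\begin{lemma}\label{lem:energy}
The solution $u(\cdot;d)$ is defined in $[0,1]$, and satisfies
\begin{equation}\label{bounds}
d\le u\le\Big(\frac{p+1}2\Big)^{\frac1{p-1}},\qquad |u'|<u,
\end{equation}
\begin{equation}\label{energy}
\Big(\frac rt\Big)^{2N-2}E(r)\le E(t)\le E(r)\qquad\text{for }0\le r<t\le1 .
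\end{equation}
\end{lemma}

\begin{proof}
As long as $u$ exists and is positive, we have $E'=-\frac{2(N-1)}{r}u'^2$ and $0\le u'^2\le E$. Hence $E$ is non-increasing and $r^{2N-2}E$ is non-decreasing, which is \eqref{energy}. In particular $W_p(u)\le E\le W_p(d)$, so that $u\ge d$. The inequality $E<W_p(0)$ reads
\[
u'^2+\frac2{p+1}u^{p+1}<u^2,
\]
and gives the rest of \eqref{bounds}. These bounds allow us to continue $u$ up to $r=1$.
\end{proof}

\begin{lemma}\label{lem:sturm}
Let $0<a<b\le1$. There exist $\delta\in(0,1)$ and $\bar p>1$ with the following property: if $p>\bar p$ and $u\ge\delta$ solves \eqref{ode} in $[a,b]$, then $u'$ has at least $2k$ zeros in $(a,b)$.
\end{lemma}

\begin{proof}
The function $y=r^{(N-1)/2}(u-1)$ solves $y''+qy=0$, where
\[
q=c_p(u)-\frac{(N-1)(N-3)}{4r^2},\qquad c_p(x)=\frac{x^p-x}{x-1},\quad c_p(1)=p-1 .
\]
Fix $\lambda$ so large that $[a,b]$ contains $2k+1$ disjoint closed intervals of length $\pi/\lambda$, and fix $\delta\in(0,1)$ with $\delta/(1-\delta)>\lambda^2+N^2/a^2$. Since $x^p-x$ is convex, $c_p$ is increasing, and $c_p(\delta)\to\delta/(1-\delta)$ as $p\to+\infty$. Hence $q>\lambda^2$ in $[a,b]$ when $u\ge\delta$ and $p$ exceeds some $\bar p$. By Sturm's comparison with $y''+\lambda^2y=0$, the function $u-1$ vanishes in each of the $2k+1$ intervals. We conclude by Rolle's theorem.
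\end{proof}

\subsection{The shooting argument}

\begin{proposition}\label{prop:existence}
Problem \eqref{main} has a $k$-layer solution for all sufficiently large $p$.
\end{proposition}

\begin{proof}
Let $u=u(\cdot;d)$. By uniqueness for the Cauchy problem, $(u,u')$ never equals $(1,0)$. We can therefore write
\[
1-u=\rho\cos\theta,\qquad r^{N-1}u'=\rho\sin\theta,
\]
where $\rho>0$, $\theta=\theta(r;d)$ is continuous in $[0,1]\times(0,1)$, and $\theta(0;d)=0$. The angle is strictly increasing in $r$, because
\[
\rho^2\theta'=r^{N-1}\big(u'^2+(u-1)(u^p-u)\big)>0\qquad\text{for }r>0 .
\]
Take $\delta$ and $\bar p$ from Lemma \ref{lem:sturm} with $[a,b]=[1/2,1]$, and let $p>\bar p$. If $d=\delta$, then $u\ge\delta$ by \eqref{bounds}, so $u'$ has at least $2k$ zeros in $(0,1)$ and $\theta(1;\delta)>2k\pi$. If $d=1/3$, then $|u'|<u$ gives $u\le e/3<1$, so $\theta(1;1/3)<\pi/2$. Hence $\theta(1;d)=2k\pi$ for some $d\in(0,1)$. The corresponding $u$ is a $k$-layer solution, with $\a_j$ and $\b_j$ defined by $\theta(\a_j;d)=(2j-1)\pi$ and $\theta(\b_j;d)=2j\pi$.
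\end{proof}

\section{Behaviour of the $k$-layer solutions as $p\to+\infty$}\label{sec:behaviour}

\begin{proposition}\label{prop:limit}
Let $p_n\to+\infty$, and let $u_n$ be a $k$-layer solution for $p=p_n$, with maximum points $\a_{j,n}$. Along a subsequence, $(\a_{1,n},\ldots,\a_{k,n})$ converges to a critical point $\a\in T$ of $\varphi$, and $u_n\to U_\a$ uniformly in $[0,1]$.
\end{proposition}

\begin{proof}
Denote by $\b_{j,n}$ the minimum points of $u_n$ and by $E_n$ its energy. Lemma \ref{lem:energy} applies because $0<u_n(0)<1$. The upper bound for $u_n$ in \eqref{bounds} tends to $1$, so $(u_n)$ is bounded in $C^1([0,1])$. Along a subsequence, $u_n\to U$ uniformly, $\a_{j,n}\to\a_j$ and $\b_{j,n}\to\b_j$, where
\[
0=\b_0\le\a_1\le\b_1\le\ldots\le\a_k\le\b_k=1 .
\]
We have $0\le U\le1$ and $U(\a_j)=1$, and $U$ is monotone in each of the intervals $[\b_{j-1},\a_j]$ and $[\a_j,\b_j]$.

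\smallskip
\underline{Step 1}. \emph{$U<1$ away from $\a_1,\ldots,\a_k$.}
Otherwise, by monotonicity, $U\equiv1$ in some interval $[a,b]$ with $0<a<b$. By Lemma \ref{lem:sturm}, $u_n'$ then has at least $2k$ zeros in $(a,b)$ for large $n$. But $u_n'$ has only $2k-1$ zeros in $(0,1)$.

\smallskip
\underline{Step 2}. \emph{The layers do not collapse.}
Fix $r\in(0,1)$ with $U(r)<1$. By \eqref{energy}, for $j=0,\ldots,k$,
\[
W_{p_n}(u_n(\b_{j,n}))=E_n(\b_{j,n})\ge E_n(1)\ge r^{2N-2}E_n(r)\ge r^{2N-2}W_{p_n}(u_n(r)).
\]
Both $u_n(\b_{j,n})$ and $u_n(r)$ lie in $[0,1]$ for large $n$, so in the limit
\[
1-U(\b_j)^2\ge r^{2N-2}\big(1-U(r)^2\big)>0 .
\]
Hence no $\b_j$ coincides with an $\a_i$, that is, $0=\b_0<\a_1<\b_1<\ldots<\a_k<\b_k=1$. In particular $\a=(\a_1,\ldots,\a_k)\in T$.

\smallskip
\underline{Step 3}. \emph{$U=U_\a$.}
Let $I_j$ be the component of $[0,1]\setminus\{\a_1,\ldots,\a_k\}$ containing $\b_j$. By Step 1, $u_n^{p_n}\to0$ locally uniformly in $I_j$. Since
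\[
r^{N-1}u_n'(r)=\int_{\b_{j,n}}^r(u_n-u_n^{p_n})\,t^{N-1}dt,
\]
we deduce that $u_n'\to U'$ locally uniformly in $I_j\setminus\{0\}$, and that
\[
r^{N-1}U'(r)=\int_{\b_j}^rU\,t^{N-1}dt\qquad\text{in }I_j .
\]
So $U$ is of class $C^2$ in the closure of $I_j$, solves $\LL U=0$ there, and satisfies $U'(\b_j)=0$. As $\b_0=0$ and $\b_k=1$, all the conditions \eqref{Us} hold with $s=\a$.

\smallskip
\underline{Step 4}. \emph{The reflection law.}
By Steps 1 and 3, $E_n\to F:=U'^2+1-U^2$ pointwise in $(0,1)\setminus\{\a_1,\ldots,\a_k\}$. Thus \eqref{energy} gives
\[
\Big(\frac rt\Big)^{2N-2}F(r)\le F(t)\le F(r)\qquad\text{for }\b_{j-1}<r<\a_j<t<\b_j .
\]
Letting $r\uparrow\a_j$ and $t\downarrow\a_j$, we obtain $U'(\a_j^-)^2=U'(\a_j^+)^2$. By Lemma \ref{lem:reflection}, $\a$ is a critical point of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Existence is Proposition \ref{prop:existence}. By Proposition \ref{prop:limit}, $\varphi$ has a critical point $\a\in T$, which is unique by Proposition \ref{prop:unique}. The limit in Proposition \ref{prop:limit} is therefore independent of the sequence and of the subsequence. Hence $(\a_{1,p},\ldots,\a_{k,p})\to\a$ and $u_p\to U_\a$ uniformly as $p\to+\infty$. Finally, \eqref{green} expresses $U_\a$ in the form stated in (ii), and \eqref{system} is the condition $U_\a(\a_i)=1$.
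\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
V.~Benci and F.~Giannoni,
Periodic bounce trajectories with a low number of bounce points,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989), 73--93.

\bibitem{BCaN}
D.~Bonheure, J.-B.~Casteras and B.~Noris,
Multiple positive solutions of the stationary Keller--Segel system,
\emph{Calc. Var. Partial Differential Equations} 56 (2017); arXiv:1603.07374.

\bibitem{BGNT}
D.~Bonheure, M.~Grossi, B.~Noris and S.~Terracini,
Multi-layer radial solutions for a supercritical Neumann problem,
\emph{J. Differential Equations} 261 (2016), 455--504. Numbering refers to arXiv:1508.01619.

\bibitem{BGT}
D.~Bonheure, C.~Grumiau and C.~Troestler,
Multiple radial positive solutions of semilinear elliptic problems with Neumann boundary conditions,
\emph{Nonlinear Anal.} 147 (2016), 236--273; arXiv:1603.05610.

\bibitem{BNW}
D.~Bonheure, B.~Noris and T.~Weth,
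Increasing radial solutions for Neumann problems without growth restrictions,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 573--588.

\bibitem{BS}
D.~Bonheure and E.~Serra,
Multiple positive radial solutions on annuli for nonlinear Neumann problems with large growth,
\emph{NoDEA Nonlinear Differential Equations Appl.} 18 (2011), 217--235.

\bibitem{BCoN}
A.~Boscaggin, F.~Colasuonno and B.~Noris,
Multiple positive solutions for a class of $p$-Laplacian Neumann problems without growth conditions,
\emph{ESAIM Control Optim. Calc. Var.} 24 (2018), 1625--1644; arXiv:1703.05727.

\bibitem{BP}
G.~Buttazzo and D.~Percivale,
On the approximation of the elastic bounce problem on Riemannian manifolds,
\emph{J. Differential Equations} 47 (1983), 227--245.

\bibitem{GN}
M.~Grossi and B.~Noris,
Positive constrained minimizers for supercritical problems in the ball,
\emph{Proc. Amer. Math. Soc.} 140 (2012), 2141--2154.

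\bibitem{ST}
E.~Serra and P.~Tilli,
Monotonicity constraints and supercritical Neumann problems,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 63--74.

\end{thebibliography}

\end{document}
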